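# Blind Deconvolution by Descent on a Quotient Manifold with an Instance-Optimal Number of Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study blind deconvolution when one signal lies in an arbitrary known subspace of dimension $K$ and the other lies in a Gaussian subspace of dimension $N$. We give a polynomial-time method that recovers both signals from noiseless data once the number of nonzero measurements is an absolute constant times the number of unknowns left by the zero measurements. No coherence assumption and no logarithmic factor is needed, and the condition is necessary, up to the constant, on every instance. For the partial Fourier model, $O(K+N)$ measurements suffice whatever the filter is. The method selects a subset of the measurements, computes a spectral estimate, and then converges linearly at a dimension-free rate. A second algorithm handles Gaussian noise and improves the sample size, rate and error bound in the theorem of Huang and Hand.

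## 1 Introduction

Blind deconvolution asks for two signals of length $L$ from their circular convolution. If the signals lie in known subspaces, a Fourier transform turns the problem into that of finding nonzero $h_\sharp\in\mathbb C^K$ and $m_\sharp\in\mathbb C^N$ from
$$y=Bh_\sharp\odot\overline{Cm_\sharp}+e. \tag{1.1}$$
Here $B\in\mathbb C^{L\times K}$ is deterministic with full column rank and rows $b_l^*$. The matrix $C\in\mathbb C^{L\times N}$ has independent standard complex Gaussian entries, and $e$ is noise. Only the product $h_\sharp m_\sharp^*$ can be identified.

Existing guarantees take $B^*B=I$ and depend on the coherences
$$\phi=\frac LK\max_l\|b_l\|^2,\qquad \mu_h^2=\frac{L\|Bh_\sharp\|_\infty^2}{\|h_\sharp\|^2}.$$
Ahmed, Recht and Romberg [ARR14] proved that nuclear norm minimization succeeds when $L\gtrsim(\phi K+\mu_h^2N)\log^3L$; see also [JKS17]. Li, Ling, Strohmer and Wei [LLSW16] analyzed a regularized gradient method, and Huang and Hand [HH17] analyzed steepest descent on a quotient manifold. Both require
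$$L\gtrsim(\mu_h^2+\sigma^2)\max(K,N)\log^2L, \tag{1.2}$$
where $\sigma$ is the relative noise level. The contraction factor in [HH17] tends to one as the dimensions grow. Dimension-free rates for the partial Fourier model were obtained in [MWCC17, CFWY20], with $\log^9L$ in the sample size.

Algebraically, $2(K+N)-4$ measurements give injectivity for generic subspaces [KK16]. An efficient method with $O(K+N)$ measurements is known when both matrices are Gaussian [CDDD19]. For deterministic $B$, the bounds above contain logarithms and the factor $\mu_h^2$, which can equal $K$ even in the Fourier model. They can therefore be quadratic in the dimensions.

In this paper we remove both losses from exact recovery. Let $n$ be the number of nonzero entries of $Bh_\sharp$. Let $k\le K$ be the dimension of the space of vectors in the range of $B$ that vanish wherever $Bh_\sharp$ does. Recovery is impossible if $n<k+N-1$, and Theorem 3.2 achieves it if $n\ge c(k+N)$. In particular:

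- $L\gtrsim\phi K+\mu_h^2N$ suffices in the model of [HH17];
- $L\gtrsim K+N$ suffices for every $h_\sharp$ when $B$ consists of the first $K$ columns of the DFT matrix.

Theorem 3.3 treats Gaussian noise. Our algorithms differ from that of [HH17]: every iteration solves a convex program in $h$ and is more expensive than a gradient step.

Several ideas are borrowed. Eliminating $h$ is variable projection [GP73]. The use of a sharp $\ell_1$ loss follows [CDDD19], and our sharpness proof is a small-ball argument in the sense of [Men15]. The selection of measurements adapts the contraction argument for Lewis weights [CP15] and the filtering idea of robust statistics [DKK+16]. To our knowledge, the selection procedure and its analysis are new.

We write $\langle a,b\rangle=a^*b$, and $\|\cdot\|$ is the Euclidean or operator norm. The submatrix of $A$ with rows in $S$ is $A_S$, and $\log_+=\max(\log,0)$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants, and $c$ is a positive absolute constant that may change between occurrences.

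Section 2 introduces the cost function and the lower bound. Section 3 states the algorithms and theorems, Section 4 supplies the geometry, and Section 5 concludes. The main proofs are in the appendices.

## 2 Problem Statement

Put
$$A=\bar C,\qquad u_\sharp=\bar m_\sharp/\|m_\sharp\|,\qquad x=\|m_\sharp\|Bh_\sharp,\qquad g=Au_\sharp .$$
Then $y=x\odot g+e$. With $P_\perp=I-u_\sharp u_\sharp^*$, the matrix $AP_\perp$ is independent of the standard Gaussian vector $g$. For a unit vector $u$ define
$$\operatorname{dist}(u)=\min_{|\omega|=1}\|\omega u-u_\sharp\|,\qquad\text{so that}\qquad \|P_\perp u\|\le\operatorname{dist}(u)\le\sqrt2\,\|P_\perp u\|.$$

Except in Section 3.3 and Appendix C, we take $e=0$. Almost surely $x$ and $y$ have the same support, which we label $\{1,\dots,n\}$. The space
$$V=\{x'\in\operatorname{range}B:\ x'_l=0\text{ for }l>n\},\qquad k=\dim V,$$
is known from the data. We discard the coordinates $l>n$, so $A$ has $n$ rows. Let $p_1^*,\dots,p_n^*$ be the rows of a basis matrix of $V$, and write $x_l=p_l^*\xi_\sharp$ with $\xi_\sharp\in\mathbb C^k$.

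**Proposition 2.1.** *If $n<k+N-1$, there are solutions of (1.1) arbitrarily close to $(h_\sharp,m_\sharp)$ that are not rescalings of it.*

*Proof.* The $n$ polynomial equations $(p_l^*\xi)(Au)_l=y_l$ on $\mathbb C^{k+N}$ define a set whose local dimension at $(\xi_\sharp,u_\sharp)$ is at least $k+N-n\ge2$. The rescalings form a set of dimension one. ∎

To remove the dependence on the magnitudes $|x_l|$, we divide by the data. For $S\subset\{1,\dots,n\}$ let
$$V_S=\{(x'_l/y_l)_{l\in S}:x'\in V\}.$$
This known subspace contains $v_\sharp=(1/g_l)_{l\in S}$. Our cost function is
$$F_S(u)=\min\big\{\|\mathbf 1-v\odot A_Su\|_1:\ v\in V_S,\ \|v\|^2\le\Lambda n\big\}, \tag{2.1}$$
where $\Lambda\ge1$ is an absolute constant fixed in Appendix B. We call $S$ *admissible* if
$$|S|\ge n/4\qquad\text{and}\qquad \sum_{l\in S}|g_l|^{-2}\le\Lambda n. \tag{2.2}$$

Over all indices the sum in (2.2) is typically of order $n\log n$. We must therefore discard indices where $g_l$ is very small. This is the main difficulty, because a small $y_l$ may come from either $x_l$ or $g_l$.

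## 3 Optimization Algorithm and Theoretical Results

### 3.1 Initialization

For positive semidefinite $k\times k$ matrices $Q$ and $X$, let
$$r_l(Q)=\sup\{|p_l^*\xi|^2:\xi^*Q\xi\le1\},\qquad s_l(X)=p_l^*Xp_l .$$
Thus $r_l(Q)=p_l^*Q^\dagger p_l$ if $p_l\in\operatorname{range}Q$, and $r_l(Q)=\infty$ otherwise.

**Algorithm 1 (selection and spectral initialization).**

1. Draw independent $\nu_l$ with density $\mathrm e^{-2|t|}$ and set $a_l=\mathrm e^{\nu_l}/|y_l|^2$. Split $\{1,\dots,n\}$ into $I_1$ and $I_2$ by fair coin flips.
2. Let $I$ consist of the $l\in I_1$ with $p_l\in\operatorname{span}\{p_i:i\in I_1\setminus\{l\}\}$. For $\theta\in\mathbb R^I$ put $\rho_l(\theta)=\log r_l\big(\sum_{i\in I\setminus\{l\}}\mathrm e^{\theta_i}p_ip_i^*\big)$. Solve
$$\theta_l=\log a_l-\tfrac13\,\big|\log a_l+\rho_l(\theta)\big|,\qquad l\in I, \tag{3.1}$$
and set $Q=\sum_{l\in I}\mathrm e^{\theta_l}p_lp_l^*$.
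3. Set $J=\{l\in I_2:r_l(Q)<\infty\}$ and $S=\{l\in J:a_lr_l(Q)\le1\}$.
4. For $i=\lceil\log_2n\rceil,\dots,2,1$, find $X\succeq0$ with range in $\operatorname{range}Q$ that solves
$$\max\ \sum_{l\in J}\log s_l(X)\quad\text{subject to}\quad \operatorname{tr}(QX)+\sum_{l\in S}a_ls_l(X)\le n, \tag{3.2}$$
and delete from $S$ every $l$ with $a_ls_l(X)>20\cdot2^i$.
5. Delete from $S$ every $l$ with $\nu_l<-1$. If $|S|<n/4$, abandon the run.
6. Let $U$ be an orthonormal basis matrix of $V_S$. Return $S$ and a leading unit right singular vector $u_0$ of $U^TA_S$.

Step 2 builds an ellipsoid that contains $\xi_\sharp$. Step 4 uses it to estimate the magnitudes $|x_l|$ and removes measurements that are much smaller than predicted. Ties in (3.2) are broken by a fixed rule.

**Theorem 3.1 (Initialization).** *For each $\varepsilon\in(0,1)$ there are $c_0,c_1,c_2>0$, depending only on $\varepsilon$, with the following property. Suppose $n\ge c_0(k+N)$, and run Algorithm 1 independently $R\ge1$ times on the same data. With probability at least*
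$$1-\min\{1/20,\ c_1R^{-c_2}\}-c_1R\,\mathrm e^{-c_2n}, \tag{3.3}$$
*some run returns an admissible $S$ and a vector $u_0$ with $\operatorname{dist}(u_0)\le\varepsilon$.*

The probability is over $C$ and the random choices of the algorithm. For large $c_0$, one run succeeds with probability at least $0.9$. For any fixed $\gamma$, polynomially many runs give failure probability of order $n^{-\gamma}$, with no additional measurements.

### 3.2 Convergence Analysis

Let $P_u=I-uu^*$ and $\mathcal R_u(\eta)=(u+\eta)/\|u+\eta\|$.

**Algorithm 2 (descent).** Given $S$ and $u_0$, repeat for $j=0,1,\dots$:

1. Find a saddle point $(v,\lambda)$ of
$$F_S(u_j)=\min_{v\in V_S,\ \|v\|^2\le\Lambda n}\ \max_{\|\lambda\|_\infty\le1}\ \operatorname{Re}\langle\lambda,\mathbf 1-v\odot A_Su_j\rangle. \tag{3.4}$$
2. Set
$$u_{j+1}=\mathcal R_{u_j}\Big(\frac{F_S(u_j)}{8\Lambda n^2}\,P_{u_j}A_S^*(\bar v\odot\lambda)\Big).$$

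Apply Algorithm 2 to every run that was not abandoned. Let $\hat u_j$ be the $j$th iterate with the smallest cost among these runs. Put $m_j=\overline{\hat u_j}$, and let $h_j$ minimize $\|y-Bh\odot A\hat u_j\|$ subject to $Bh\in V$.

**Theorem 3.2.** *There are absolute constants $c_0,\dots,c_4>0$ such that the following holds. Fix any $B$ of full column rank and any nonzero $h_\sharp,m_\sharp$, and let $e=0$. If*
$$n\ge c_0(k+N),$$
*then with probability at least (3.3),*
$$\operatorname{dist}(\hat u_j)\le c_3(1-c_4)^j\qquad\text{for all }j\ge0 .$$
*Moreover, let $\delta,\epsilon\in(0,1)$. Outside a further event of probability at most $\delta$,*
$$\|B(h_jm_j^*-h_\sharp m_\sharp^*)\|_F\le\epsilon\,\|Bh_\sharp m_\sharp^*\|_F\qquad\text{for all }j\ge c_3\log\frac n{\delta\epsilon}.$$

By Proposition 2.1, the hypothesis is optimal up to the value of $c_0$ for every $B$ and $h_\sharp$. If $B^*B=I$, the factors $B$ drop out of the last inequality.

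**Corollary 3.1.** *The hypothesis of Theorem 3.2 holds in each of the following cases.*

1. *$B^*B=I$ and $L\ge c_0(\phi K+\mu_h^2N)$.*
2. *Every $K$ rows of $B$ are linearly independent and $L\ge(c_0+1)(K+N)$. This covers the first $K$ columns of the DFT matrix.*

*Proof.* In the first case, the orthogonal projector onto $V$ is dominated by $BB^*$ and is supported on $n$ coordinates. Taking traces gives $k\le n\phi K/L$. Also $\|x\|^2\le n\|x\|_\infty^2$ gives $n\ge L/\mu_h^2$. Hence $(k+N)/n\le(\phi K+\mu_h^2N)/L$.

In the second case, $Bh_\sharp$ has at most $K-1$ zeros, so $n>L-K$. For the DFT, any $K$ rows form a multiple of a nonsingular Vandermonde matrix. ∎

**Remark 3.1.** Equation (3.1) is a contraction with factor $1/3$. Problem (3.2) is a concave maximization, and (3.4) is a second-order cone program. The proofs tolerate an error of $1$ in each $\theta_l$, an additive error $n$ in (3.2), and a small constant relative duality gap in (3.4), with changes only in the constants. The method therefore runs in polynomial time with standard convex solvers.

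### 3.3 Noisy Measurements

We now use the noise model of [HH17] and all $L$ rows. Let $B^*B=I$ and $d_*=\|h_\sharp\|\|m_\sharp\|$. The entries of $e$ are independent centered complex Gaussians of variance $\sigma^2d_*^2/L$, independent of $C$. A number $\mu\ge\mu_h$ is given. On the range of $B$ define the norm
$$\|x'\|_\mu=\max\big\{\|x'\|,\ \sqrt L\,\|x'\|_\infty/\mu\big\}.$$

**Algorithm 3 (descent with noise).**

1. Let $\omega_l=\bar y_l/|y_l|$, with $\omega_l=1$ if $y_l=0$. Let $u_0$ be a leading unit right singular vector of $(\operatorname{diag}(\omega)B)^TA$.
2. Set $d=\max\{\operatorname{Re}\langle x'\odot Au_0,y\rangle:\ x'\in\operatorname{range}B,\ \|x'\|_\mu\le1\}$.
3. For $j=0,1,\dots$, let $x_j=Bh_j$ minimize $\|y-Bh\odot Au_j\|$ subject to $\|Bh\|_\mu\le2d$. Set $m_j=\bar u_j$ and
$$u_{j+1}=\mathcal R_{u_j}\Big(d^{-2}P_{u_j}A^*\big(\bar x_j\odot(y-x_j\odot Au_j)\big)\Big).$$

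Let $\lambda_*=\min\{1,\lambda_{\min}(B^*\operatorname{diag}(|g|^2)B)\}$. This number measures the conditioning of the linear problem in which $m_\sharp$ is known.

**Theorem 3.3.** *Let $D\ge K+N$ and $L\ge c(\mu^2+\sigma^2)D$, with $c$ a sufficiently large absolute constant. With probability at least $1-c\,\mathrm e^{-D}$, for all $j\ge0$,*
$$\operatorname{dist}(u_j)\le2^{-j}+c\sigma\sqrt{D/L},$$
$$\|h_jm_j^*-h_\sharp m_\sharp^*\|_F\le c\lambda_*^{-1/2}d_*\big(2^{-j}+\sigma\sqrt{D/L}\big).$$
*Furthermore, $\lambda_*\ge1/4$ except with probability at most $K\exp(-L/(13\phi K))$.*

For failure probability $O(L^{-\gamma})$ with $\gamma\ge1$, take $D=K+N+\gamma\log L$. The sample size is then
$$L\gtrsim(\mu^2+\sigma^2)D+\gamma\phi K\log L,$$
and the second term is needed only to bound $\lambda_*$. This improves (1.2), where $\phi$ is treated as a constant. The contraction factor is $1/2$, and the noise term is $\sigma d_*\sqrt{D/L}$ in place of the $\sigma d_*\sqrt{\gamma(K+N)\log L/L}$ of [HH17].

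## 4 Riemannian Optimization

The quotient $\mathbb C_*^K\times\mathbb C_*^N/\mathbb C_*$ used in [HH17] maps onto complex projective space by sending the class of $(h,m)$ to the line through $\bar m$. Algorithms 2 and 3 minimize over $h$ and take a descent step on the projective space.

Following [AMS08], we represent projective space as the unit sphere modulo phases. The horizontal space at $u$ is $u^\perp$, the projection onto it is $P_u$, and $\mathcal R$ is a retraction. Both algorithms commute with multiplication of $u$ by a phase. In the proofs we may therefore assume that $u$ is *aligned*, meaning $\langle u_\sharp,u\rangle\ge0$.

**Lemma 4.1.** *Let $u$ be aligned and $\Delta=\operatorname{dist}(u)=\|u-u_\sharp\|$. Then*
$$u-u_\sharp=P_u(u-u_\sharp)+\tfrac12\Delta^2u,$$
*and $\operatorname{dist}(\mathcal R_u(\eta))\le\|u+\eta-u_\sharp\|$ for every $\eta\perp u$.*

*Proof.* The identity follows from $\langle u,u-u_\sharp\rangle=\Delta^2/2$. Since $\|u+\eta\|\ge1$, the point $\mathcal R_u(\eta)$ is the projection of $u+\eta$ onto the unit ball. This projection is nonexpansive and fixes $u_\sharp$. ∎

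A saddle point in (3.4) exists by the minimax theorem, and it satisfies
$$F_S(u)\le\operatorname{Re}\langle\lambda,\mathbf 1-v'\odot A_Su\rangle\qquad\text{for every feasible }v'. \tag{4.1}$$
When it is unique, Danskin's theorem shows that the Riemannian gradient of $F_S$ is $-P_uA_S^*(\bar v\odot\lambda)$. Algorithm 2 is then steepest descent for $F_S^2/n^2$ with the fixed step $1/(16\Lambda)$. The proofs apply to any saddle point.

## 5 Conclusion

In the noiseless model (1.1), efficient recovery needs only a constant multiple of the measurements required by dimension counting, for every $B$ and every fixed pair of signals.

Some questions remain. Our constants are large, and we make no claim about practical speed. The guarantees concern each fixed pair of signals, not all pairs for one draw of $C$. With noise, Theorem 3.3 still involves $\mu$, and our bound on $\lambda_*$ costs one logarithm. We have not obtained an instance-optimal result for noisy data.

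## Appendix A. Two Conditions and the Proof of Theorem 3.2

We use the standard fact that an $a\times b$ standard complex Gaussian matrix $G$ satisfies
$$\mathbb P\big(\|G\|>\sqrt2(\sqrt a+\sqrt b+t)\big)\le2\mathrm e^{-t^2/2}. \tag{A.1}$$
We also need a uniform counting lemma.

**Lemma A.1.** *Let $f_1,\dots,f_n$ be independent random real polynomials of degree at most $4$ on $\mathbb R^p$, $p\ge2$. Put $Z(z)=\#\{l:f_l(z)>0\}$. Let $\epsilon>0$, and suppose $n/p$ exceeds a constant depending only on $\epsilon$. Then with probability at least $1-\mathrm e^{-\epsilon^2n/2}$,*
$$\sup_z|Z(z)-\mathbb EZ(z)|\le\epsilon n .$$

*Proof.* The polynomials have at most $\Pi=(200n/p)^p$ sign patterns, by the Warren-type bound in [Mat02, Theorem 6.2.1]. Symmetrization and the maximal inequality for Rademacher sums bound the expected supremum by $2\sqrt{2n\log(2\Pi)}$. This is at most $\epsilon n/2$ when $n/p$ is large. The bounded differences inequality completes the proof. ∎

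Fix $\tau=(4\cdot10^4\sqrt\Lambda)^{-1}$. If $n/(k+N)$ is a large enough constant, the next two conditions hold with probability $1-O(\mathrm e^{-cn})$.

**Condition A.1 (Norm condition).** *For an absolute constant $\eta\in(0,1)$, we have $\|A\|\le2\sqrt n$, and $\|A_T\|\le\tau\sqrt n$ whenever $|T|\le\eta n$.*

*Proof.* Apply (A.1) with $t=\tau\sqrt n/4$ to $A$ and to each $A_T$. Choose $\eta\le\tau^2/25$ so small that there are at most $\mathrm e^{\tau^2n/64}$ such sets $T$, and take a union bound. ∎

**Condition A.2 (Sharpness condition).** *For every $S$ with $|S|\ge n/4$ and every unit vector $u$,*
$$F_S(u)\ge n\operatorname{dist}(u)/1000.$$

*Proof.* Condition on $g$. For $(\xi,u)\in\mathbb C^{k+N}$ put $v_l=p_l^*\xi/y_l$, $w=Au$ and $\varrho=\|P_\perp u\|$. Call $l$ exceptional if
$$|1-v_lw_l|^2<\varrho^2|v_l|^2/16 .$$
This is a polynomial inequality of degree at most $4$ in $(\xi,u)$, and it is impossible if $\varrho v_l=0$. Otherwise it confines $w_l$, a complex Gaussian of variance $\varrho^2$, to a disc of radius $\varrho/4$. Its probability is thus at most $1/16$. By Lemma A.1, there are at most $n/8$ exceptional indices, simultaneously for all $(\xi,u)$.

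Now let $\|u\|=1$, so $\varrho\le1$. If $l$ is not exceptional, then
$$\varrho\le\varrho|1-v_lw_l|+\varrho|v_l||w_l|\le(1+4|w_l|)\,|1-v_lw_l| .$$
At least $n/8$ such indices lie in $S$. Condition A.1 gives $\sum_l(1+4|w_l|)\le9n$. By Cauchy–Schwarz,
$$\sum_{l\in S}|1-v_lw_l|\ge\varrho\,\frac{(n/8)^2}{9n}=\frac{\varrho n}{576}.$$
Finally, $\operatorname{dist}(u)\le\sqrt2\varrho$. ∎

**Lemma A.2 (Descent lemma).** *Assume Conditions A.1 and A.2. Let $S$ be admissible, and suppose $\operatorname{dist}(u_j)\le\varepsilon_0:=\eta\tau/(2\sqrt\Lambda)$. Then*
$$\operatorname{dist}(u_{j+1})^2\le\Big(1-\frac1{16\cdot10^6\Lambda}\Big)\operatorname{dist}(u_j)^2 .$$

*Proof.* Let $u=u_j$ be aligned, and put
$$\Delta=\|u-u_\sharp\|,\quad w=A_Su,\quad z=A_S(u-u_\sharp),\quad F=F_S(u),\quad \ell=2\sqrt\Lambda\,n .$$
By admissibility, $v_\sharp$ is feasible in (2.1). Since $\mathbf 1-v_\sharp\odot w=-v_\sharp\odot z$,
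$$n\Delta/1000\le F\le\|v_\sharp\odot z\|_1\le\ell\Delta. \tag{A.2}$$
Let $(v,\lambda)$ be the saddle point. The triangle inequality gives $\|(v-v_\sharp)\odot w\|_1\le2\ell\Delta$.

Let $T=\{l\in S:|z_l|>\tau|g_l|\}$. By (A.2), $|T|\le\ell\Delta/\tau\le\eta n$. Outside $T$ we have $|z_l|\le2\tau|w_l|$. On $T$ we use Cauchy–Schwarz and Condition A.1. Together these give
$$\|(v-v_\sharp)\odot z\|_1\le4\tau\ell\Delta+2\sqrt{\Lambda n}\cdot\tau\sqrt n\,\Delta=5\tau\ell\Delta\le F/4 .$$

Put $G=-A_S^*(\bar v\odot\lambda)$, so that $\|G\|\le\ell$. Applying (4.1) with $v'=v_\sharp$ yields
$$F\le-\operatorname{Re}\langle\lambda,v_\sharp\odot z\rangle\le-\operatorname{Re}\langle\lambda,v\odot z\rangle+F/4=\operatorname{Re}\langle G,u-u_\sharp\rangle+F/4 .$$
By Lemma 4.1, replacing $G$ with $P_uG$ changes the inner product by at most $\ell\Delta^2/2\le\tau\ell\Delta\le F/4$. Hence $\operatorname{Re}\langle P_uG,u-u_\sharp\rangle\ge F/2$.

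The update is $\mathcal R_u(-tP_uG)$ with $t=F/(2\ell^2)$. Lemma 4.1 gives
$$\operatorname{dist}(u_{j+1})^2\le\Delta^2-tF+t^2\ell^2=\Delta^2-\frac{F^2}{4\ell^2},$$
and (A.2) completes the proof. ∎

**Proof of Theorem 3.2.** Apply Theorem 3.1 with $\varepsilon=\varepsilon_0$. By Lemma A.2, the iterates of a successful run converge at an absolute linear rate. By (A.2), so does their cost divided by $n$. The cost of $\hat u_j$ is no larger, and Condition A.2 applies to every run that was not abandoned. This proves the first claim.

Except with probability $\delta$, we have $\min_l|g_l|\ge\sqrt{\delta/n}$. Align $\hat u_j$, and put $\Delta=\operatorname{dist}(\hat u_j)$ and $w=A\hat u_j$. Then $\|w-g\|_\infty\le2\sqrt n\Delta$. Once $\Delta\le\sqrt\delta/(4n)$, this gives $\min_l|w_l|\ge\frac12\sqrt{\delta/n}$.

The vector $(Bh_j-x)\odot w$ is the orthogonal projection of $x\odot(g-w)$ onto $V\odot w$. Hence $\|Bh_j-x\|\le4n\delta^{-1/2}\Delta\|x\|$, and
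$$\|Bh_j\hat u_j^T-xu_\sharp^T\|_F\le5n\delta^{-1/2}\Delta\|x\| .$$
Since $xu_\sharp^T=Bh_\sharp m_\sharp^*$, the second claim follows. ∎

## Appendix B. Proof of Theorem 3.1

Put
$$\zeta_l=a_l|x_l|^2=\mathrm e^{\nu_l}/|g_l|^2 .$$
These variables are independent and identically distributed. The density of $|g_l|^2$ is at most $1$, and $\mathbb E\,\mathrm e^{\nu_l}=4/3$. Hence
$$\text{the density of }\zeta_l\text{ at }t>0\text{ is at most }2t^{-2}. \tag{B.1}$$
Throughout, $n/(k+N)$ is assumed sufficiently large.

**Lemma B.1.** *Equation (3.1) has a unique solution, and $\mathbb E\,\xi_\sharp^*Q\xi_\sharp\le24n$.*

*Proof.* Condition on the split. An index of $I_1$ lies in $I$ exactly when it occurs in a linear dependence among $(p_i)_{i\in I_1}$. All other indices in that dependence also lie in $I$, so $\rho_l$ is finite for $l\in I$.

Since $r_l$ is decreasing and homogeneous of degree $-1$,
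$$|\rho_l(\theta)-\rho_l(\theta')|\le\max_{i\ne l}|\theta_i-\theta'_i|. \tag{B.2}$$
Thus (3.1) is a contraction with factor $1/3$ in the maximum norm.

Fix $l\in I$ and all $a_i$ with $i\ne l$. Change $\log a_l$ by an amount of modulus $b$. Let $\beta$ be the modulus of the resulting change in $\theta_l$, and let $\beta'$ be the largest such modulus in the other coordinates. By (3.1) and (B.2),
$$\beta'\le\tfrac13\max(\beta,\beta'),\qquad \beta\le\tfrac43b+\tfrac13\beta' .$$
Therefore $\beta'\le\beta/3$, $\beta\le3b/2$ and $\beta'\le b/2$.

By (B.2), $\rho_l$ changes by at most $b/2$. So $\varphi=\log a_l+\rho_l(\theta)$ is a Lipschitz function of $\alpha=\log\zeta_l$ with slope at least $1/2$. Since $\mathrm e^{\theta_l}|x_l|^2=\zeta_l\mathrm e^{-|\varphi|/3}$, (B.1) gives
$$\mathbb E_{\zeta_l}\big[\mathrm e^{\theta_l}|x_l|^2\big]\le2\int_{\mathbb R}\mathrm e^{-|\varphi(\alpha)|/3}\,d\alpha\le4\int_{\mathbb R}\mathrm e^{-|t|/3}\,dt=24 .$$
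Summing over $l\in I$ proves the lemma. ∎

**Lemma B.2.** *With probability $1-O(\mathrm e^{-cn})$, the set $S$ in Step 3 has at least $0.4n$ elements.*

*Proof.* We first count indices in $I_1$. For $l\in I$ let $t_l=a_l\mathrm e^{\rho_l(\theta)}$, so that $t_l\ge a_lr_l(Q)$. By (3.1),
$$t_l':=\mathrm e^{\theta_l+\rho_l(\theta)}=\min(t_l^{4/3},t_l^{2/3}).$$
The Sherman–Morrison formula gives $\mathrm e^{\theta_l}r_l(Q)=t_l'/(1+t_l')$, and these numbers sum to $\operatorname{rank}Q\le k$. Hence at most $2\cdot50^{4/3}k$ indices of $I$ have $t_l>1/50$. The vectors indexed by $I_1\setminus I$ are linearly independent, so there are at most $k$ of them. Thus
$$\#\{l\in I_1:a_lr_l(Q)>1/50\}\le370k\le n/100. \tag{B.3}$$

Next condition on all the $a_l$. For $i=1,2$, apply Lemma A.1 to the polynomials $\mathbf 1\{l\in I_i\}(a_l|p_l^*\xi|^2-1)$. The two counts have the same mean. So with probability $1-O(\mathrm e^{-cn})$ we have $|I_2|\ge0.45n$ and, for all $\xi$,
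$$\#\{l\in I_2:a_l|p_l^*\xi|^2>1\}\le\#\{l\in I_1:a_l|p_l^*\xi|^2>1\}+n/100 .$$

Average this inequality over a centered complex Gaussian $\xi$ with covariance $10(Q+\epsilon I_k)^{-1}$, and let $\epsilon\downarrow0$. The probability that $a_l|p_l^*\xi|^2>1$ tends to $\exp(-1/(10a_lr_l(Q)))$. Using (B.3),
$$\mathrm e^{-0.1}\,\#\{l\in I_2:a_lr_l(Q)>1\}\le n/100+\mathrm e^{-5}n+n/100 .$$
The count on the left is therefore at most $n/30$, and $|S|\ge0.45n-n/30\ge0.4n$. ∎

The next lemma is uniform in $X$. This allows Step 4 to reuse the same measurements in every round.

**Lemma B.3.** *Condition on the split and on $(\zeta_l)_{l\in I_1}$, and suppose $\xi_\sharp^*Q\xi_\sharp\le2400n$. With conditional probability at least $0.99$, every $X\succeq0$ with range in $\operatorname{range}Q$ and $\operatorname{tr}(QX)\le n$ satisfies*
$$\sum_{l\in J}\zeta_l\,\mathbf 1\{a_lr_l(Q)\le1,\ a_ls_l(X)\le1\}\ \lesssim\ n+\sum_{l\in J}\log_+\frac{|x_l|^2}{s_l(X)} .$$

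*Proof.* Under the conditioning, $Q$ and $J$ are fixed, and the $\zeta_l$ with $l\in J$ are independent and satisfy (B.1). For $l\in J$ define
$$q_l=\frac{r_l(Q)}{|x_l|^2},\qquad z_l(\xi)=\frac{p_l^*\xi}{x_l},\qquad \kappa_l=\max\{\zeta_l^{-1/2},(\zeta_lq_l)^{1/4}\}.$$
Let $\chi(t)=\min\{1,\max(2-t,0)\}$ and
$$f_l(\xi)=\zeta_l\,\chi\big(|z_l(\xi)|/\kappa_l\big)\,\mathbf 1\{1\le\zeta_l\le1/q_l\}.$$
We first bound $\sum_lf_l$ on the ellipsoid $\mathcal E=\{\xi\in\operatorname{range}Q:\xi^*Q\xi\le10^4n\}$.

*The mean.* If $f_l(\xi)\ne0$, then $|z_l|<2\kappa_l$. Thus $\zeta_l$ lies in $[1,4/|z_l|^2]$ or in $[|z_l|^4/(16q_l),1/q_l]$. Integrating (B.1) over these two intervals gives
$$\mathbb Ef_l(\xi)\le6\log_+\big(4/|z_l(\xi)|^2\big).$$

*The deviation.* As a function of $z_l$, $f_l$ is Lipschitz with constant $\ell_l=\zeta_l^{3/4}q_l^{-1/4}\mathbf 1\{1\le\zeta_l\le1/q_l\}$. By (B.1),
$$\mathbb E\,\ell_l^2q_l\le2q_l^{1/2}\int_0^{1/q_l}t^{-1/2}\,dt=4 .$$
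Let $Z=\sup_{\mathcal E}\sum_l(f_l-\mathbb Ef_l)$, and let $\varepsilon_l,\varepsilon_l'$ be independent random signs. Symmetrization costs a factor $2$. The vector contraction inequality [Mau16] then replaces each $\varepsilon_lf_l$ by $\ell_l(\varepsilon_l\operatorname{Re}z_l+\varepsilon_l'\operatorname{Im}z_l)$ at the cost of a factor $\sqrt2$. The functional $z_l$ has norm $\sqrt{q_l}$ with respect to $Q$, so
$$\mathbb EZ\le2\sqrt2\,\mathbb E\sup_{\mathcal E}\sum_l\ell_l(\varepsilon_l\operatorname{Re}z_l+\varepsilon_l'\operatorname{Im}z_l)\le2\sqrt2\cdot100\sqrt n\,\Big(2\sum_l\mathbb E\,\ell_l^2q_l\Big)^{1/2}\le800n .$$

The projection of $2\xi_\sharp$ onto $\operatorname{range}Q$ lies in $\mathcal E$. At this point $z_l=2$, and all $f_l$ vanish because $\kappa_l\le1$ when $1\le\zeta_l\le1/q_l$. Hence $Z\ge0$. By Markov's inequality, with probability at least $0.99$,
$$\sum_{l\in J}f_l(\xi)\le8\cdot10^4n+6\sum_{l\in J}\log_+\frac4{|z_l(\xi)|^2}\qquad\text{for all }\xi\in\mathcal E. \tag{B.4}$$

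*From vectors to matrices.* Assume (B.4), fix $X$, and let $\xi$ be a centered complex Gaussian with covariance $X$. Then $\mathbb P(\xi\notin\mathcal E)\le10^{-4}$. Also $|z_l(\xi)|^2=E_l\,s_l(X)/|x_l|^2$, where $E_l$ is a standard exponential variable.

Suppose $\zeta_l\ge1$, $a_lr_l(Q)\le1$ and $a_ls_l(X)\le1$. If $E_l\le1$, then $|z_l(\xi)|\le\zeta_l^{-1/2}\le\kappa_l$, and so $f_l(\xi)=\zeta_l$. The probability that $E_l\le1$ and $\xi\in\mathcal E$ exceeds $1/2$.

Now multiply (B.4) by $\mathbf 1\{\xi\in\mathcal E\}$ and average over $\xi$, using $\mathbb E\log_+(4/E_l)=O(1)$. This bounds the contribution of the indices with $\zeta_l\ge1$. The other indices contribute at most $n$. ∎

**Lemma B.4.** *There is an absolute constant $\Lambda\ge1$ such that, with probability at least $0.97$, the set $S$ at the end of Step 4 satisfies*
$$|S|\ge0.35n\qquad\text{and}\qquad\sum_{l\in S}\zeta_l\le\Lambda n/3. \tag{B.5}$$

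*Proof.* By Lemma B.1 and Markov's inequality, $\xi_\sharp^*Q\xi_\sharp\le2400n$ with probability at least $0.99$. Assume this and the conclusions of Lemmas B.2 and B.3.

Put $\epsilon_i=2^{-i}/20$. By the constraint in (3.2), round $i$ deletes at most $\epsilon_in$ indices. At most $n/20$ are deleted in total, which proves the first assertion.

Let $M_i=2400+n^{-1}\sum_{l\in S}\zeta_l$, evaluated just before round $i$, and let $M_0$ be the final value. The matrix $\xi_\sharp\xi_\sharp^*/M_i$, compressed to $\operatorname{range}Q$, is feasible in round $i$. So is its average with the computed $X$. Even if $X$ is optimal only up to an additive error $n$, comparing objective values gives
$$\sum_{l\in J}\log\Big(1+\frac{|x_l|^2}{M_i\,s_l(X)}\Big)\le(1+\log2)n\le2n .$$
Consequently,
$$\sum_{l\in J}\log_+\frac{|x_l|^2}{s_l(\epsilon_iX)}\le n\Big(2+\log\frac{M_i}{\epsilon_i}\Big).$$
Every index that survives the round has $a_lr_l(Q)\le1$ and $a_ls_l(\epsilon_iX)\le1$. Lemma B.3, applied to $\epsilon_iX$, yields
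$$M_{i-1}\le c\,(i+\log M_i). \tag{B.6}$$

Initially every $l\in S$ satisfies $\zeta_l\le|x_l|^2/r_l(Q)\le\xi_\sharp^*Q\xi_\sharp\le2400n$. Thus $\log M_i\le c'(i+1)$ holds at $i=\lceil\log_2n\rceil$ for an absolute constant $c'\ge1$. Enlarge $c'$ so that $c'\ge\log(c(1+2c'))$. If the bound holds at some $i\ge1$, then (B.6) gives
$$\log M_{i-1}\le\log\big(c(1+2c')\,i\big)\le c'i .$$
By induction $M_0\le\mathrm e^{c'}$. Take $\Lambda=3\mathrm e^{c'}$. ∎

The perturbations $\nu_l$ serve to amplify the success probability on the same data.

**Lemma B.5.** *The probability that (B.5) fails in all of $R$ runs is $O(R^{-c})$.*

*Proof.* Let $\Gamma_l=-\log|g_l|^2$. For fixed $B$ and $x$, the event (B.5) depends only on the split and on $\log\zeta=\Gamma+\nu$. Let $H(\Gamma)$ be its conditional probability given $\Gamma$. By Lemma B.4, $\mathbb P(H(\Gamma)\ge1/2)\ge1/2$.

We use Talagrand's inequality in the form proved in [Mau91]. Let $\mathsf m$ be the product of $n$ measures with density $\frac12\mathrm e^{-|t|}$, and let $\mathbb B_1,\mathbb B_2$ be the unit $\ell_1$ and $\ell_2$ balls. For every Borel set $W$ and $s>0$,
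$$\mathsf m\big(W+6\sqrt s\,\mathbb B_2+9s\,\mathbb B_1\big)\ge1-\mathrm e^{-s}/\mathsf m(W).$$

The distribution function of $\Gamma_l$ is $\Phi(t)=\exp(-\mathrm e^{-t})$, and $\Phi'\ge(\log2)\min(\Phi,1-\Phi)$. So $\Gamma_l$ is the image of a two-sided exponential variable under an increasing $2$-Lipschitz map. Let $\psi(t)=\min(|t|,t^2)$, which satisfies $\psi(a+b)\le4\psi(a)+4\psi(b)$. It follows that, with probability at least $1-2\mathrm e^{-s}$, there is a vector $\Gamma'$ with
$$H(\Gamma')\ge1/2\qquad\text{and}\qquad\sum_l\psi(\Gamma_l-\Gamma_l')\lesssim s .$$

When the density $\mathrm e^{-2|t|}$ is shifted by $b$, the likelihood ratio has second moment
$$\tfrac23\mathrm e^{2|b|}+\tfrac13\mathrm e^{-4|b|}\le\mathrm e^{5\psi(b)}.$$
By Cauchy–Schwarz, $H(\Gamma')^2\le H(\Gamma)\,\mathrm e^{c''s}$ for an absolute constant $c''$. Hence $H(\Gamma)\ge\mathrm e^{-c''s}/4$.

The runs are independent given $\Gamma$. They all fail with probability at most $2\mathrm e^{-s}+\exp(-R\,\mathrm e^{-c''s}/4)$. For $R\ge2$, take $s=(\log R)/(2c'')$. ∎

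**Proof of Theorem 3.1.** By Lemmas B.4 and B.5, some run satisfies (B.5), except with probability $\min\{0.03,O(R^{-c})\}$. Consider the first such run.

We have $\mathbb P(\nu_l<-1)=\mathrm e^{-2}/2<0.07$. Except with probability $R\,\mathrm e^{-cn}$, Step 5 therefore deletes at most $n/10$ indices in every run. The remaining indices satisfy $|g_l|^{-2}\le3\zeta_l$, so the chosen run returns an admissible $S$.

Let $M=U^TA_S$. Since $v_\sharp\in\operatorname{range}U$,
$$\|M\|\ge\|U^Tg_S\|\ge\frac{|v_\sharp^Tg_S|}{\|v_\sharp\|}=\frac{|S|}{\|v_\sharp\|}\ge\frac{\sqrt n}{4\sqrt\Lambda}.$$
The choice of run, $S$ and $U$ are independent of $AP_\perp$, and $U^T$ has at most $k$ rows, which are orthonormal. By (A.1), $\|MP_\perp\|\le\varepsilon\sqrt n/(8\sqrt\Lambda)$ except with probability $2\mathrm e^{-c_2n}$, provided $c_0$ is large in terms of $\varepsilon$.

A leading right singular vector has the form $M^*b/\|M\|$ with $\|b\|=1$. Hence
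$$\|P_\perp u_0\|\le\|MP_\perp\|/\|M\|, \tag{B.7}$$
and $\operatorname{dist}(u_0)\le\varepsilon$. ∎

## Appendix C. Proof of Theorem 3.3

By scaling, assume $d_*=1$, so $\|x\|=\|x\|_\mu=1$. Put $\epsilon=\mu\sqrt{D/L}$ and $\vartheta=\sigma\sqrt{D/L}$. The hypothesis makes both smaller than any prescribed absolute constant.

**Condition C.1.** *With probability $1-O(\mathrm e^{-D})$, for all $x',x''\in\operatorname{range}B$ and all unit vectors $u',u''$,*
$$|\langle x'\odot Au',x''\odot Au''\rangle-\langle x',x''\rangle\langle u',u''\rangle|\lesssim\epsilon\|x'\|_\mu\|x''\|_\mu, \tag{C.1}$$
$$|\langle x'\odot Au',e\rangle|\lesssim\vartheta\|x'\|_\mu,\qquad|\langle x'\odot g,e\rangle|\lesssim\vartheta\|x'\odot g\|, \tag{C.2}$$
$$|\langle x'\odot AP_\perp u',x''\odot g\rangle|\lesssim\epsilon\|x'\|_\mu\|x''\odot g\|. \tag{C.3}$$

*Proof.* Each expression is real-multilinear in at most four arguments. The unit ball of any norm on $\mathbb C^p$ has a $1/8$-net of size at most $17^{2p}$. The norm of each form is at most twice its maximum over such nets. It is therefore enough to prove each bound for fixed arguments, normalized in the norms on the right, with failure probability $O(\mathrm e^{-t})$, where $t$ is a large constant times $D$.

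In (C.1) we have a sum of independent centered subexponential variables with coefficients $\bar x'_lx''_l$. The coefficient vector has $\ell_2$ norm at most $\mu/\sqrt L$ and $\ell_\infty$ norm at most $\mu^2/L$. Bernstein's inequality gives the bound $O(\mu\sqrt{t/L}+\mu^2t/L)=O(\epsilon)$.

Given a matrix $A$ satisfying (C.1), both variables in (C.2) are centered Gaussians of variance $O(\sigma^2/L)$. Given $g$, the variable in (C.3) is a centered Gaussian of variance at most $\mu^2/L$. The Gaussian tail bound completes the proof. ∎

*Initialization.* Let $U=\operatorname{diag}(\omega)B$ and $M=U^TA$. The matrix $U$ has orthonormal columns and is independent of $AP_\perp$. By (A.1), $\|MP_\perp\|\lesssim\sqrt D$ with probability $1-O(\mathrm e^{-D})$.

Since $\omega\odot x$ is a unit vector in the range of $U$, we have $\|M\|\ge\operatorname{Re}\sum_l\omega_lx_lg_l$. For $x_l\ne0$, Gaussian regression of $x_lg_l$ on $y_l$ gives
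$$\mathbb E\,\omega_lx_lg_l=\frac{\sqrt\pi}2\,\frac{|x_l|^2}{\sqrt{|x_l|^2+\sigma^2/L}}\ge\frac{\sqrt\pi}2\,|x_l|^2\sqrt{\frac L{\mu^2+\sigma^2}} .$$
The summands are independent with subgaussian norms $O(|x_l|)$. Their sum is thus within $O(\sqrt D)$ of its mean with probability $1-O(\mathrm e^{-D})$. By (B.7), $\operatorname{dist}(u_0)\lesssim\epsilon+\vartheta$.

By (C.1) and (C.2), $d=|\langle u_0,u_\sharp\rangle|+O(\epsilon+\vartheta)$. Hence $d\in[0.95,1.05]$, and $x$ is feasible in Step 3.

*The step in $h$.* Let $u=u_j$ be aligned, with $\Delta=\|u-u_\sharp\|$ at most a small absolute constant $\Delta_0\le1$. Put $w=Au$, $z=w-g$ and $b=x_j-x$, so that $\|b\|_\mu\le4$. Optimality of $x_j$ over a convex set containing $x$ gives
$$\|b\odot w\|^2\le\operatorname{Re}\langle b\odot w,\ e-x\odot z\rangle .$$
By (C.1), $\|x\odot z\|+\|b\odot z\|\lesssim\Delta$. Splitting $w=g+z$ in the noise term and using (C.2), we obtain
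$$\|b\odot w\|^2\lesssim(\Delta+\vartheta)\|b\odot w\|+\vartheta\Delta .$$
Therefore
$$\|b\odot w\|+\|b\odot g\|\lesssim\Delta+\vartheta. \tag{C.4}$$
By (C.1), $\|b\|^2\le\|b\odot g\|^2+O(\epsilon)$. Thus $\|b\|\le0.05$, and $\big|1-\|x_j\|^2/d^2\big|\le1/4$.

*The step in $u$.* The residual is
$$r=y-x_j\odot w=e-x_j\odot z-b\odot g .$$
Let $u'\perp u$ be a unit vector. Then $Au'=AP_\perp u'+\langle u_\sharp,u'\rangle g$ and $|\langle u_\sharp,u'\rangle|\le\Delta$. By (C.1) and (C.3),
$$|\langle x_j\odot Au',b\odot g\rangle|\lesssim(\epsilon+\Delta)\|b\odot g\| .$$
Combining this with (C.1), (C.2) and (C.4) gives
$$\langle u',A^*(\bar x_j\odot r)\rangle=-\|x_j\|^2\langle u',u-u_\sharp\rangle+O\big(\vartheta+(\epsilon+\Delta)\Delta\big).$$
Lemma 4.1 now yields
$$\operatorname{dist}(u_{j+1})\le\tfrac14\Delta+O\big(\vartheta+(\epsilon+\Delta)\Delta\big)\le\tfrac12\Delta+c\vartheta .$$
For small $\epsilon$ and $\vartheta$, the iterates start and remain within distance $\Delta_0$. The bound on $\operatorname{dist}(u_j)$ follows by induction.

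By the definition of $\lambda_*$, $\|b\|\le\lambda_*^{-1/2}\|b\odot g\|$. Also $\|h_jm_j^*-h_\sharp m_\sharp^*\|_F\le\|b\|+\Delta$. The second bound therefore follows from (C.4).

*The bound on $\lambda_*$.* The matrix Chernoff inequality [Tro12] concerns independent $K\times K$ matrices with $0\preceq Y_l\preceq\beta I$ and $\sum_l\mathbb EY_l=aI$. It gives
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_lY_l\Big)\le a/2\Big)\le K\mathrm e^{-a/(8\beta)} .$$
Apply it to $Y_l=\min(|g_l|^2,1)\,b_lb_l^*$, with $a=1-\mathrm e^{-1}$ and $\beta=\phi K/L$. Since $a/2>1/4$ and $a/8>1/13$, the last assertion follows. ∎
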